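\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=.2ex}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\seq}[1]{\langle#1\rangle}

\title{Polynomial Words: Atoms, Degrees and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finite-state transducers order infinite words by complexity. The resulting equivalence classes are the transducer degrees, and the minimal non-trivial degrees are called atoms. We consider the words $10^{p(0)}10^{p(1)}10^{p(2)}\cdots$ given by polynomials $p$. Endrullis, Karhum\"aki, Klop and Saarela proved that the polynomials of each order $k$ contribute exactly one atom, and asked for the structure of the remaining degrees.

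We determine exactly which polynomials lie in the atom, and exactly when two polynomials have the same degree. Both properties are decidable. The ordering of the degrees, however, is not: for every sufficiently large $k$ there is a fixed polynomial word of order $k$ whose set of polynomial transducts is $\Sigma^0_1$-complete. The proofs translate transductions into moment problems on the integers.
\end{abstract}

\section{Introduction}

A finite-state transducer reads an infinite word once, using a fixed amount of memory, and writes another word. We write $v\ge w$ if some transducer turns $v$ into $w$. Words that can be turned into each other have the same \emph{degree}, and $\ge$ partially orders the degrees~\cite{EHK}. The ultimately periodic words form the least degree $\mathbf 0$. A degree that is minimal above $\mathbf 0$ is an \emph{atom}.

Much of the work on this hierarchy concerns the \emph{polynomial words}
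\[
 \seq{p}=10^{p(0)}\,10^{p(1)}\,10^{p(2)}\cdots .
\]
As is customary here, we say \emph{order} for the degree of a polynomial. The words $\seq{n}$ and $\seq{n^2}$ lie in atoms~\cite{EHK,EGHZ}. Endrullis, Karhum\"aki, Klop and Saarela~\cite{EKKS} showed that $\seq{n^k}$ does not when $k\ge3$. Their main theorem states that the polynomials
\begin{equation}\label{eq:old}
 p_k(n)=\sum_{i=0}^{k-1}a_i(kn+i)^k\qquad(a_i\in\QQ_{>0})
\end{equation}
give an atom, which lies below every polynomial word of order $k$. They asked how the polynomial degrees of order $k$ are structured, whether there are finitely many, and whether any degree lies between $\seq{p_k}$ and $\seq{n^k}$.

Kaufmann~\cite{Kau} classified the cubic polynomials below $\seq{n^3}$. Apart from the atom, their degrees are those of the words $\seq{(an+1)^3}$, ordered by divisibility. He left open the higher orders, and the existence of cubics above or incomparable with $\seq{n^3}$. A full description has to answer three questions. Which polynomials give atoms? When do two polynomials give the same degree? When is one polynomial word above another?

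\paragraph*{Our contribution.}
We answer the first two questions for all polynomials, and prove that the third has no algorithmic answer.

A polynomial $q$ of order $k$ gives an atom \emph{if and only if}
\[
 q(n)=c+\sum_{i=1}^m a_i(n+t_i)^k
 \quad\text{with}\quad a_i>0,\quad t_1<\dots<t_m<t_1+1,\quad m\ge k/2
\]
for some real $c,a_i,t_i$ (Theorem~\ref{thm:atom}). The polynomials~\eqref{eq:old} are the case $m=k$, $t_i=(i-1)/k$. The threshold $k/2$ explains why $\seq{n^k}$ stops being an atom at $k=3$.

Outside the atoms the degrees are rigid. Two polynomials have the same degree only if they differ by a scalar factor, an additive constant and an integer shift of the argument. The one exception is that the degree of $\seq{(n+t)^k}$ depends only on the denominator of $t$ (Theorem~\ref{thm:equiv}). So equivalence of polynomial words is decidable. We also describe the polynomial degrees below $\seq{n^k}$, together with their order, for every $k$ (Theorem~\ref{thm:below}).

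In contrast, transducibility between polynomial words is \emph{undecidable}. For every sufficiently large $k$ there is a single polynomial $p$ of order $k$ such that $\{q\mid\seq p\ge\seq q\}$ is $\Sigma^0_1$-complete (Theorem~\ref{thm:undec}).

\paragraph*{Further related work.}
Infima and suprema of transducer degrees are studied in~\cite{EKB}. All that we use about transducers is contained in two results of~\cite{EGHZ,EKKS}, recalled in Section~\ref{sec:prelim}. The sufficiency part of Theorem~\ref{thm:atom} adapts the continuity argument of~\cite{EKKS}. Kaufmann~\cite{Kau} observed that this argument extends to sums of at least $k$ powers, and proved that two suffice for $k=3$.

The convexity arguments for moments are classical~\cite{KS}. Polynomials whose roots come in pairs of adjacent integers are the standard test functions for moment problems on the integers~\cite{IKLS,IO}. Such problems are undecidable in higher dimension~\cite{Zd}. Ours are one-dimensional, and the undecidability comes from an unknown scale factor. Rounding was used to extract several Diophantine unknowns from one integer by Adamczewski and Konieczny~\cite{AK}, in their work on generalised polynomials. Our main task is to perform rounding inside a moment problem.

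\section{Preliminaries}\label{sec:prelim}

A \emph{finite-state transducer} is a complete deterministic finite automaton in which every transition carries a finite, possibly empty, output word. Its output on an infinite word is the concatenation of the outputs along the run. We write $v\equiv w$ if $v\ge w$ and $w\ge v$.

For $f:\NN\to\NN$ let $\seq f=\prod_{n\ge0}10^{f(n)}$. The function $f$ is \emph{spiralling} if it tends to infinity and is ultimately periodic modulo every positive integer. The following theorem is stated in~\cite{EKKS} in terms of weighted products, whose definition we have written out.

\begin{theorem}[{\cite{EKKS}}]\label{thm:weighted}
Let $f,g$ be spiralling. Then $\seq g\ge\seq f$ if and only if there are natural numbers $\ell\ge1$, $n_0$ and $m_0\le\dots\le m_\ell=m_0+L$, and rationals $a_i\ge0$ and $b_j$, such that
\[
 f(n_0+j+\ell x)=b_j+\sum_{m_j\le i<m_{j+1}}a_i\,g(i+Lx)
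 \qquad(x\in\NN,\ 0\le j<\ell).
\]
\end{theorem}

For $k\ge1$, let $\PP_k$ be the set of polynomials of order $k$ with rational coefficients and positive leading coefficient. For $p\in\PP_k$ choose integers $\alpha>0$ and $\beta$ such that $\alpha p+\beta$ has integer coefficients and maps $\NN$ into $\NN$. This function is spiralling. The degree of its word does not depend on the choice, and we write $\seq p$ for such a word. We have $\seq{p(n+s)}\equiv\seq{p(n)}$ for $s\in\ZZ$. Taking $s$ large shows that polynomials with coefficients in $\NN$ already give all these degrees.

\begin{proposition}[{\cite{EGHZ}}]\label{prop:back}
If $q\in\PP_k$ and $\seq q\ge w$ for an infinite word $w\notin\mathbf 0$, then $w\ge\seq p$ for some $p\in\PP_k$.
\end{proposition}

\section{Polynomials and Moments}

Let $\RR[t]_e$ be the space of real polynomials of order at most $e$. A \emph{functional of order $e$} is a linear map $\mu:\RR[t]_e\to\RR$. Its \emph{moments} are the numbers $\mu(t^j)$, and it is \emph{normalised} if $\mu(1)=1$. Convolution, and dilation by $r>0$, are defined by
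\[
 (\mu*\lambda)(t^j)=\sum_{i=0}^j\binom ji\mu(t^i)\lambda(t^{j-i}),
 \qquad (D_r\mu)(t^j)=r^j\mu(t^j).
\]
The map $\mu\mapsto\sum_j\mu(t^j)x^j/j!$ turns convolution into multiplication modulo $x^{e+1}$. So the normalised functionals form an abelian group, each $D_r$ is an automorphism, and those with rational moments form a subgroup.

All measures in this paper are non-negative and have compact support. The \emph{width} of a measure is the diameter of its support, and $\delta_s$ is the unit mass at $s$. A measure \emph{represents} the functional given by integration against it, which we denote by the same letter. For measures, $*$ and $D_r$ have their usual meaning. In particular, supports and widths add under convolution.

\begin{definition}
For a polynomial $p$ of order $k\ge1$ with leading coefficient $c>0$, let $\mu_p$ be the normalised functional of order $k-1$ determined by
\[
 p'(x)=ck\,\mu_p\big((x+t)^{k-1}\big).
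\]
\end{definition}

The functional $\mu_p$ determines $p$ up to a positive factor and an additive constant. Every normalised functional of order $k-1$ with rational moments is $\mu_p$ for some $p\in\PP_k$. Let $r>0$, let $a_i\ge0$ be finitely many numbers, not all zero, and put $\lambda=\sum a_i\delta_{t_i}/\sum a_i$. Differentiation shows that
\begin{equation}\label{eq:dictionary}
 q(x)=b+\sum_i a_i\,p(rx+t_i)\quad\Longrightarrow\quad D_r\mu_q=\mu_p*\lambda .
\end{equation}

\begin{example}
We have $\mu_{n^k}=\delta_0$. The functional of $c+\sum a_i(n+t_i)^k$ is $\sum a_i\delta_{t_i}/\sum a_i$. The functional of $n^3+cn$ has moments $1,0,c/3$, so for $c<0$ no measure represents it.
\end{example}

\begin{lemma}\label{lem:criterion}
Let $p\in\PP_k$ and $q\in\PP_{k'}$.
\begin{enumerate}
\item If $\seq p\ge\seq q$, then $k=k'$, and there are a rational $r\ge1$ and probability measures $\lambda_n$ on $\ZZ$ with
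\begin{equation}\label{eq:criterion}
 D_r(\mu_q*\delta_n)=\mu_p*\lambda_n\qquad\text{for all }n\in\ZZ .
\end{equation}
Moreover, some $\lambda_n$ has width at most $r-1$.
\item If $k=k'$ and $D_r\mu_q=\mu_p*\lambda$ for an integer $r\ge1$ and a probability measure $\lambda$ on $\ZZ$ of width less than $r$, then $\seq p\ge\seq q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The identities of Theorem~\ref{thm:weighted} hold as identities of polynomials. Since $q$ is not constant, each of them involves some $a_i>0$. Hence $k=k'$ and $r=L/\ell\ge1$. With $n=n_0+j$ and $y=\ell x$ they read $q(y+n)=b_j+\sum a_i\,p(ry+i)$. By~\eqref{eq:dictionary} this gives~\eqref{eq:criterion} for $\ell$ consecutive values of $n$. The rule $\lambda_{n+\ell}=\lambda_n*\delta_L$ supplies the others. Finally, $m_{j+1}-m_j\le r$ for some $j$.

(ii) Let $\lambda$ be supported in $\{s,\dots,s+r-1\}$. The hypothesis says that a rational linear system for its masses has a non-negative solution. So it has a non-negative rational solution. By~\eqref{eq:dictionary} we get $q(y)=b+\sum_{i=s}^{s+r-1}a_i\,p(ry+i)$ with rational $b$ and $a_i\ge0$. Put $y=n_0+x$ with $n_0$ large, and apply Theorem~\ref{thm:weighted} with $\ell=1$.
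\end{proof}

\section{The Polynomial Atoms}

\begin{definition}
A functional $\mu$ is \emph{interior} if there is $a\in\RR$ such that $\mu(f)>0$ for every non-zero $f$ in its domain that is non-negative on $[a,a+1]$.
\end{definition}

\begin{lemma}\label{lem:interior}
For a functional $\mu$ of order $k-1$ the following are equivalent:
\begin{enumerate}
\item $\mu$ is interior;
\item $\mu$ is represented by a measure of width $<1$ whose support is finite with at least $k$ points;
\item the same holds with $k/2$ in place of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and consider the convex cone generated by the $\delta_s$ with $a<s<a+1$. If $\mu$ were not in its interior, a separating hyperplane would give $f\ne0$, non-negative on $[a,a+1]$, with $\mu(f)\le0$. So $\mu$ stays in the cone when we subtract small masses at $k$ distinct points of $(a,a+1)$. This proves (ii), and (ii) implies (iii).

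Assume (iii), and place the support inside an open interval $(a,a+1)$. If $f\ge0$ on this interval and $\mu(f)=0$, then every point of the support is a multiple root of $f$. This gives at least $k$ roots, so $f=0$.
\end{proof}

\begin{theorem}\label{thm:atom}
For $q\in\PP_k$ the following conditions are equivalent, and they are decidable:
\begin{enumerate}
\item the degree of $\seq q$ is an atom;
\item $\seq p\ge\seq q$ for every $p\in\PP_k$;
\item $\mu_q$ is interior;
\item $q(n)=c+\sum_{i=1}^m a_i(n+t_i)^k$ for some $m\ge k/2$ and reals $c$, $a_i>0$ and $t_1<\dots<t_m<t_1+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (iii) and (iv) are equivalent by Lemma~\ref{lem:interior}. Condition (iii) is a first-order sentence about the real field, so it is decidable by Tarski's theorem~\cite{Tar}.

(iii)$\Rightarrow$(ii). Write $\mu_q=\sum_{i=1}^m w_i\delta_{t_i}$ with $m\ge k$, distinct $t_i$, all $w_i>0$ and width less than $1$. As the integer $r$ tends to infinity,
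\[
 \kappa_r=\mu_q*D_{1/r}(\mu_p^{-1})\longrightarrow\mu_q
 \qquad\text{and}\qquad \lfloor rt_i\rfloor/r\longrightarrow t_i .
\]
Consider the equation $\kappa_r=\sum_i w_{i,r}\,\delta_{\lfloor rt_i\rfloor/r}$, where $w_{i,r}=w_i$ for $i>k$. It is a Vandermonde system for $w_{1,r},\dots,w_{k,r}$, and its solution tends to $w_1,\dots,w_k$. So for large $r$ the functional $D_r\kappa_r$ is represented by a probability measure on $\ZZ$ of width less than $r$. Lemma~\ref{lem:criterion}(ii) applies.

(ii)$\Rightarrow$(i). The word $\seq q$ is not ultimately periodic. If $\seq q\ge w\notin\mathbf0$, then Proposition~\ref{prop:back} gives $w\ge\seq p\ge\seq q$ for some $p\in\PP_k$.

(i)$\Rightarrow$(iii). Take $p=p_k$ from~\eqref{eq:old}. It satisfies (iv), so $\seq q\ge\seq p$. By minimality, $\seq p\ge\seq q$. Choose $\lambda_n$ of width at most $r-1$ in~\eqref{eq:criterion}. Since $\mu_p$ is represented by a measure with $k$ points and width less than $1$, the functional $\mu_q=D_{1/r}(\mu_p*\lambda_n)*\delta_{-n}$ satisfies Lemma~\ref{lem:interior}(ii).
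\end{proof}

\begin{example}
The functional of $an^3+bn^2+cn+d$ has variance $(3ac-b^2)/(9a^2)$. The variances of probability measures with at least two points and width less than $1$ fill the interval $(0,1/4)$. Hence this cubic gives an atom if and only if
\[
 0<3ac-b^2<\tfrac94a^2 .
\]
\end{example}

\section{The Degrees of Polynomial Words}

Composing a transduction with a transduction back gives a self-similarity equation for $\mu_p$. Such equations have very few solutions.

\begin{theorem}\label{thm:equiv}
Polynomial words of different orders are incomparable. For $p,q\in\PP_k$ we have $\seq p\equiv\seq q$ if and only if one of the following holds:
\begin{enumerate}
\item $q(n)=\alpha\,p(n+s)+\beta$ for some $s\in\ZZ$ and rationals $\alpha>0$ and $\beta$;
\item both $p$ and $q$ satisfy the conditions of Theorem~\ref{thm:atom};
\item up to positive factors and additive constants, $p(n)=(n+s)^k$ and $q(n)=(n+t)^k$, where $s,t\in\QQ$ have the same denominator in lowest terms.
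\end{enumerate}
In particular, equivalence of polynomial words is decidable.
\end{theorem}

\begin{proof}
The first sentence is part of Lemma~\ref{lem:criterion}. Condition (i) is clearly sufficient, and (ii) is sufficient by Theorem~\ref{thm:atom}. Under (iii) there is an integer $r\ge1$ with $rt-s\in\ZZ$. Then Lemma~\ref{lem:criterion}(ii) with $\lambda=\delta_{rt-s}$ gives $\seq p\ge\seq q$, and the other direction is symmetric.

Now let $\seq p\equiv\seq q$. If $k\le2$, every normalised functional of order $k-1$ is represented by a point mass, and (ii) holds. So let $k\ge3$. Lemma~\ref{lem:criterion}(i) gives
\[
 D_r(\mu_q*\delta_n)=\mu_p*\lambda,\qquad
 D_{r'}(\mu_p*\delta_{n'})=\mu_q*\lambda',
\]
where $\lambda$ and $\lambda'$ have width at most $r-1$ and $r'-1$. If $r=1$, then $\lambda$ is a point mass at an integer, and (i) holds. Otherwise $R=rr'>1$, and
\begin{equation}\label{eq:self}
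 D_R\mu_p=\mu_p*\sigma,\qquad\text{where }\ \sigma=\lambda*D_r\lambda'*\delta_{-rn-Rn'} .
\end{equation}
The width of $\sigma$ is at most $(r-1)+r(r'-1)=R-1$.

Equation~\eqref{eq:self} expresses $(R^j-1)\mu_p(t^j)$ in terms of $\sigma$ and lower moments of $\mu_p$. So it has only one normalised solution. Let $X_1,X_2,\dots$ be independent random variables with law $\sigma$. The law of $\sum_{j\ge1}R^{-j}X_j$ is a solution, and therefore represents $\mu_p$. Its width is at most $1$. If $\sigma$ is not a point mass, this law has infinite support. Then $\mu_p$ is interior, the common degree is an atom, and (ii) holds.

If $\sigma$ is a point mass, then so is $\lambda$, and we get $\mu_p=\delta_s$ and $\mu_q=\delta_t$ with $s,t\in\QQ$. As $k\ge3$, every $\lambda_n$ in~\eqref{eq:criterion} has variance zero. Thus $r(t+n)-s\in\ZZ$ for all $n\in\ZZ$. It follows that $r$ is an integer and that the denominator of $s$ divides that of $t$. The same argument for $r'$ gives the converse divisibility, so (iii) holds.

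Conditions (i) and (iii) are decided by comparing coefficients, and (ii) by Theorem~\ref{thm:atom}.
\end{proof}

\begin{example}
There are cubics above $\seq{n^3}$, and cubics incomparable with it, as asked in~\cite{Kau}. For $p(n)=n^3-n$ we have $p(3n-1)+4p(3n)+p(3n+1)=162n^3$. So $\seq{n^3-n}\ge\seq{n^3}$, and strictly so by Theorem~\ref{thm:equiv}. The functional of $n^3+n$ has variance $1/3$. By Lemma~\ref{lem:criterion}(i), a cubic below $\seq{n^3}$ has variance less than $1/4$, and a cubic above it has variance at most $0$. So $\seq{n^3+n}$ and $\seq{n^3}$ are incomparable.
\end{example}

Call $q\in\PP_k$ \emph{thin} if $\mu_q$ is represented by a measure of width less than $1$ that is supported on fewer than $k/2$ points $t_i$, all rational. Then $\prod_i(t-t_i)^2$ has order at most $k-1$ and is annihilated by $\mu_q$. Hence $\mu_q$ is not interior, and it has no other representing measure.

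\begin{theorem}\label{thm:below}
Let $k\ge3$ and $q\in\PP_k$. Then $\seq{n^k}\ge\seq q$ if and only if $q$ is thin or gives an atom. For thin $p,q\in\PP_k$ we have $\seq p\ge\seq q$ if and only if
\[
 D_r\mu_q=\mu_p*\lambda\quad\text{as measures}
\]
for some integer $r\ge1$ and some probability measure $\lambda$ on $\ZZ$. This condition is decidable.
\end{theorem}

\begin{proof}
Let $p,q$ be thin. If $\seq p\ge\seq q$, then by uniqueness~\eqref{eq:criterion} is an identity of measures. Comparing the least points of the supports for $n=0$ and $n=1$ shows that $r\in\ZZ$. Conversely, the displayed identity forces $\lambda$ to have width less than $r$, so Lemma~\ref{lem:criterion}(ii) applies.

If $\mu_p=\delta_s$, the condition says that $rt_i-s\in\ZZ$ for all points $t_i$ of $\mu_q$, and this is periodic in~$r$. Otherwise, the distance between two fixed points of $\mu_p$ must be $r$ times a distance between points of $\mu_q$. This leaves finitely many $r$, each with a finite linear system for $\lambda$. So the condition is decidable.

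For $p=n^k$ and thin $q$, a common denominator $r$ of the $t_i$ satisfies the condition. Atoms are covered by Theorem~\ref{thm:atom}. Conversely, if $\seq{n^k}\ge\seq q$, then by Lemma~\ref{lem:criterion}(i) a measure of width less than $1$ on finitely many rational points represents $\mu_q$. So $q$ is thin or gives an atom.
\end{proof}

In particular, Kaufmann's divisibility lattice occurs for every $k\ge3$: for positive integers $a,b$ we have $\seq{(an+1)^k}\ge\seq{(bn+1)^k}$ exactly when $a$ divides $b$. Infinitely many degrees thus lie between $\seq{p_k}$ and $\seq{n^k}$.

\section{Rounding inside a Moment Problem}\label{sec:rounding}

For a fixed $r$, the hypothesis of Lemma~\ref{lem:criterion}(ii) is a question of linear programming. We will show that the search for $r$ can encode Hilbert's tenth problem. In this section we do so for functionals whose moments are arbitrary polynomials in $r$. Section~\ref{sec:undec} then passes to polynomial words.

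A functional $M$ is \emph{positive} if $M(f)\ge0$ for every $f$ in its domain that is non-negative \emph{on $\ZZ$}. For a finite set $S$ and $s\in S$, let $\Lambda_{S,s}$ be the Lagrange polynomial of order $|S|-1$ that is $1$ at $s$ and $0$ on the rest of $S$. A functional $M$ of order $|S|-1$ equals $\sum_{s\in S}M(\Lambda_{S,s})\delta_s$. We call these coefficients the \emph{masses of $M$ on $S$}.

\begin{definition}
A finite set $A\subset\ZZ$ is \emph{paired} if it is a disjoint union of sets $\{\alpha,\alpha+1\}$. Put $P_A(t)=\prod_{\alpha\in A}(t-\alpha)$. For $M$ of order $e+|A|$, the \emph{quotient} $M/A$ is the functional $h\mapsto M(hP_A)$ of order $e$.
\end{definition}

If $A$ is paired, then $P_A>0$ on $\ZZ\setminus A$. So a quotient of a positive functional is positive. The next lemma lets us argue in the other direction.

\begin{lemma}\label{lem:lift}
Let $A$ be paired, and let $M/A$ have masses $\nu_s\ge0$ on $S\subset\ZZ\setminus A$. Then on $S\cup A$, the mass of $M$ at $s\in S$ is $\nu_s/P_A(s)$, and its mass at $\alpha\in A$ is at least
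\[
 M(\Lambda_{A,\alpha})-M(P_A)/|P_A'(\alpha)| .
\]
\end{lemma}

\begin{proof}
For the first claim apply $M$ to $\Lambda_{S,s}P_A$. Next apply it to $\Lambda_{A,\alpha}=P_A/((t-\alpha)P_A'(\alpha))$. This shows that the mass at $\alpha$ is $M(\Lambda_{A,\alpha})-\sum_s\nu_s/((s-\alpha)P_A'(\alpha))$. Now use $|s-\alpha|\ge1$ and $\sum_s\nu_s=M(P_A)$.
\end{proof}

We need a measure on a paired set whose quotient reacts to a translation by $\theta$ only at order $\theta^K$, and always with a negative sign. Given a paired set $A$ and distinct integers $y_0,\dots,y_e$, let $\Lambda_0,\dots,\Lambda_e$ be the Lagrange polynomials of the $y_j$. Put $F_j=\Lambda_jP_A$, and for a functional $T$ define
\[
 \Phi(T)=\big(T(F_j(t+\theta))\big)_{0\le j\le e}\in\RR[\theta]^{e+1}.
\]

\begin{lemma}\label{lem:flat}
For all $e\ge0$ and $K\ge2$ one can choose $A$, the $y_j$, and a measure $\omega=\sum_{\alpha\in A}\omega_\alpha\delta_\alpha$ with all $\omega_\alpha\in\QQ_{>0}$, such that:
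\begin{enumerate}
\item $\Phi(\omega)_j=-\theta^K\psi_j(\theta)$, where the polynomials $\psi_j$ are strictly positive on $[-\frac12,\frac12]$;
\item $T\mapsto\Phi(T)\bmod\theta^K$ maps the functionals of order $e+|A|$ onto $(\RR[\theta]/\theta^K)^{e+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the supremum norm on the complex disc $|\theta|\le3/4$, and write $\mathbf e_j$ for the unit vectors. Take an even number $E$ and an integer $\Delta>E$. Put $y_j=j\Delta$ and $A=\bigcup_j\{y_j,\dots,y_j+E-1\}$. The vectors $v_\alpha=\Phi(\delta_\alpha)/|P_A'(\alpha)|$, for $\alpha\in A$, vanish at $\theta=0$. If $\alpha=y_j+i$ and $\Delta\to\infty$, then
\[
 v_\alpha\longrightarrow(-1)^{i+1}\,\theta\prod_{l=1}^{i}\Big(1+\frac\theta l\Big)\prod_{l=1}^{E-1-i}\Big(1-\frac\theta l\Big)\,\mathbf e_j .
\]
Let $c\in\RR$, and let $E\to\infty$ with $i/(E-i)\to\exp(c)$ and with $i$ of fixed parity. By the product and reflection formulas for the gamma function, the right-hand side tends to
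\[
 \pm\exp(c\theta)\,\frac{\sin\pi\theta}{\pi}\,\mathbf e_j .
\]
Both signs occur, since we may choose the parity of $i$.

Real linear combinations of the functions $\exp(c\theta)$ approximate every power of $\theta$, by finite differences in $c$. Hence they approximate $\theta^s/\sin\pi\theta$ for every $s\ge1$, as this function is holomorphic for $|\theta|<1$ and has real Taylor coefficients. Now fix $\eta>0$, and take first $E$ and then $\Delta$ large. We obtain combinations $v$ and $v^\pm_{js}$ of the $v_\alpha$, with non-negative coefficients, such that
\[
 \|v+\theta^K(1,\dots,1)\|<\eta,\qquad
 \|v^\pm_{js}\mp\theta^s\mathbf e_j\|<\eta\qquad(0\le j\le e,\ 1\le s<K).
\]
After a small perturbation all the coefficients are positive and rational.

Below, implied constants depend only on $e$ and $K$. Let $V$ be the space of vectors modulo $\theta^K$ with zero constant term. By Cauchy's estimates, the image of $v$ in $V$ is $O(\eta)$, and the images of the $v^\pm_{js}$ are within $O(\eta)$ of $\pm\theta^s\mathbf e_j$. For small $\eta$, the convex hull of the latter images contains a ball in $V$ of fixed radius around $0$. So we can make $v$ divisible by $\theta^K$ by adding the $v^\pm_{js}$ with non-negative rational coefficients of size $O(\eta)$. The result is $\Phi(\omega)$ for a measure $\omega$ with positive rational masses on $A$. The vector $\Phi(\omega)+\theta^K(1,\dots,1)$ is divisible by $\theta^K$ and has norm $O(\eta)$. By the maximum principle its quotient by $\theta^K$ also has norm $O(\eta)$. This gives (i) for small $\eta$.

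We have just seen that the image in (ii) contains $V$. The constant terms $T(F_j)$ can be prescribed freely, because the $F_j$ are linearly independent. This gives (ii).
\end{proof}

A \emph{family} is a functional whose moments are polynomials, with rational coefficients, in finitely many real parameters. The next lemma replaces an integer parameter $n$ by a real parameter $z$ that gets rounded to $n$. The other parameters form a vector $x$.

For the converse direction we let $x$, $z$, $n\in\ZZ$ and $S\subset\ZZ$ depend on a number $b$ that tends to infinity along some sequence. We call these data \emph{$C$-admissible} for a family $N(x,n)$ if
\begin{itemize}[itemsep=.2ex]
\item $x$, $n$ and the elements of $S$ are $O(b^C)$, and $z-n=O(1/b)$;
\item the distance between $\{n,-n\}$ and $S\cup\{0\}$ tends to infinity;
\item the masses of $N(x,n)$ on $S$ are at least $b^{-C}$ for large $b$.
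\end{itemize}

\begin{lemma}\label{lem:round}
Let $N(x,n)$ be a family of order $e$, and let $C\ge1$. There are a paired set $A$, a family $N'(x,z)$ of order $e+|A|$ and a number $C'\ge C$ such that:
\begin{enumerate}
\item if $N'(x,z)$ is positive, $n\in\ZZ$ and $|z-n|\le\frac12$, then $N(x,n)$ is positive;
\item for all $C$-admissible data, the masses of $N'(x,z)$ on $S\cup(n+A)$ are at least $b^{-C'}$ for large~$b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $\gamma\ge1$ such that the moments of $N$ have total order at most $\gamma-e$. Apply Lemma~\ref{lem:flat} with an even $K>C(2\gamma+e+1)$. The polynomials $c_j(x,n)=N(x,n)(\Lambda_j(t-n))$ have total order at most $\gamma$, and
\[
 N(x,n)(h)=\sum_jc_j(x,n)\,h(n+y_j).
\]
Put $X=1+|x|^2+z^2$ and $\mathbf c=(c_j(x,z-\theta))_j$. The entries of $\mathbf c$ have order less than $K$ in $\theta$. Their coefficients are polynomials in $x,z$ of size $O(X^{\gamma/2})$. Let $I$ be a rational right inverse of the linear map in Lemma~\ref{lem:flat}(ii), and put
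\[
 W=W_0X^\gamma,\qquad T=W\omega+I(\mathbf c),\qquad N'(x,z)(f)=T(f(z+t)),
\]
where $W_0$ is a large integer. For $|\theta|\le\frac12$ we have $\Phi(T)_j=c_j(x,z-\theta)-\rho_j$, where
\[
 \rho_j=\theta^K\big(W\psi_j(\theta)+O(X^{\gamma/2})\big)
\]
uniformly in $x,z$. As $K$ is even, we can fix $W_0$ so that always
\begin{equation}\label{eq:rho}
 0\le\rho_j=O(W\theta^K).
\end{equation}
Now let $\theta=z-n$. Then $h(z+t)P_{n+A}(z+t)=\sum_jh(n+y_j)F_j(t+\theta)$, and therefore
\begin{equation}\label{eq:quotient}
 \big(N'(x,z)/(n+A)\big)(h)=N(x,n)(h)-\sum_j\rho_j\,h(n+y_j).
\end{equation}
Since $\rho_j\ge0$ and $n+y_j\in\ZZ$, this proves (i).

For admissible data, $\rho_j=O(b^{2\gamma C-K})$ and $\Lambda_{S,s}(n+y_j)=O(b^{eC})$. Their product is $o(b^{-C})$. So the quotient~\eqref{eq:quotient} eventually has masses at least $b^{-C}/2$ on $S$. We apply Lemma~\ref{lem:lift}. For $s\in S$ we have $P_{n+A}(s)=O(b^{C|A|})$. Since $\theta\to0$ and $X\to\infty$, for $\alpha\in A$ we have
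\[
 N'(x,z)(\Lambda_{n+A,n+\alpha})=T(\Lambda_{A,\alpha}(t+\theta))=W(\omega_\alpha+o(1)),
\]
whereas $N'(x,z)(P_{n+A})\le N(x,n)(1)=o(W)$. So (ii) holds with $C'=C(|A|+2)$.
\end{proof}

We also need to round $z=\sqrt r$. To keep the moments polynomial in $r$, we treat $z$ and $-z$ together.

\begin{lemma}\label{lem:sqrt}
Let $N(a,r,n)$ be a family of order $e$ that is even in $n$, and let $C\ge1$. There are a paired set $A$, a family $N'(a,r)$ of order $e+2|A|$ and numbers $r_0$ and $C'$ such that:
\begin{enumerate}
\item if $r\ge r_0$, $N'(a,r)$ is positive, $n\in\ZZ$ and $|\sqrt r-n|\le\frac12$, then $N(a,r,n)$ is positive;
\item for all $C$-admissible data with $x=(a,r)$ and $z=\sqrt r$, the masses of $N'(a,r)$ on the set $S\cup(n+A)\cup(-n+A)$ are at least $b^{-C'}$ for large $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the notation of the previous proof, with $x=(a,r)$. At first $z$ is an independent parameter, and $u=1/(2z)$. For $T$ of order $e+2|A|$ put
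\[
 \Phi_u(T)_j=T\Big(F_j(t+\theta)\prod_{\alpha\in A}\big(1+u(t-\theta-\alpha)\big)\Big).
\]
The matrix of $\Phi_u\bmod\theta^K$ has entries in $\QQ[u]$, and it is surjective at $u=0$. So it has a right inverse $I_u$ with entries in $\QQ(u)$ that have no pole at $0$. Put $\omega^u=\omega-I_u(\Phi_u(\omega)\bmod\theta^K)$. Then $\Phi_u(\omega^u)_j=-\theta^K\psi_j^u$ for polynomials $\psi^u_j$. As $u\to0$ we have $\omega^u\to\omega$ and $\psi_j^u\to\psi_j$. Define
\[
 T_z=W\omega^u+I_u(\mathbf c),\qquad M_z(f)=(2z)^{-|A|}\,T_z(f(z+t)).
\]
If $W_0$ is large and $|z|$ exceeds a bound independent of $x$, then again $\Phi_u(T_z)_j=c_j(x,z-\theta)-\rho_j$, with~\eqref{eq:rho} valid for $|\theta|\le\frac12$.

Let $\theta=z-n$. For large $|z|$ the set $B=(n+A)\cup(-n+A)$ is paired, and
\[
 P_B(z+t)=(2z)^{|A|}P_A(t+\theta)\prod_{\alpha\in A}\big(1+u(t-\theta-\alpha)\big).
\]
Hence $M_z/B$ is given by the right-hand side of~\eqref{eq:quotient}. Replacing $(z,n)$ by $(-z,-n)$ changes none of $B$, $W$ and $N(x,n)$. So $M=M_z+M_{-z}$ satisfies
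\begin{equation}\label{eq:quotient2}
 (M/B)(h)=2N(x,n)(h)-\sum_j\rho_j\,h(n+y_j)-\sum_j\rho_j'\,h(-n+y_j),
\end{equation}
where the $\rho'_j$ also satisfy~\eqref{eq:rho}. The moments of $M$ are even in $z$, so they lie in $\QQ(z^2)[a,r]$. Substitute $z^2=r$, and multiply by the square of a common denominator from $\ZZ[r]$. This factor is at least $1$ for large $r$, and the result is a family $N'(a,r)$. Now (i) follows from~\eqref{eq:quotient2}.

For (ii), the masses at points of $S$ are estimated as before, using $P_B(s)=O(b^{2C|A|})$. Let $\Lambda=\Lambda_{B,n+\alpha}$, that is, $\Lambda(t)=\Lambda_{A,\alpha}(t-n)P_A(t+n)/P_A(2n+\alpha)$. Coefficientwise, $\Lambda(z+t)\to\Lambda_{A,\alpha}(t)$ and $\Lambda(-z+t)\to0$. Therefore
\[
 M(\Lambda)=(2z)^{-|A|}W(\omega_\alpha+o(1)),\qquad
 M(P_B)/|P_B'(n+\alpha)|=o(z^{-|A|}W).
\]
The points $-n+\alpha$ are treated symmetrically. Lemma~\ref{lem:lift} gives (ii) with $C'=C(2|A|+2)$.
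\end{proof}

Fix a $\Sigma^0_1$-complete set $\KK\subseteq\NN$. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Mat}, there is $U\in\ZZ[a,x_1,\dots,x_l]$ such that a natural number $a$ lies in $\KK$ if and only if $U(a,x_1,\dots,x_l)=0$ has a solution in integers.

\begin{proposition}\label{prop:family}
There are a family $N(a,r)$, whose order has any prescribed parity, and numbers $r_0,C\ge1$ such that for all $a\in\NN$:
\begin{enumerate}
\item if $N(a,r)$ is positive for some integer $r\ge r_0$, then $a\in\KK$;
\item if $a\in\KK$ and $R\ge1$ is an integer, then along some sequence of multiples $r\to\infty$ of $R$, the functional $N(a,r)$ has masses at least $r^{-C}$ on a set $S\subset\ZZ$ whose elements are $o(r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The idea is to read off a base $b$ and a square $n^2$ from $r$, and to use digits of $n^2$ in base $b$ as unknowns. Let $e_0\in\{0,1\}$ be the prescribed parity. We start with the family of order $e_0$
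\[
 N_0(a,b,n_1,\dots,n_{l+1})=\big(1-2\,U(a,n_1-bn_2,\dots,n_l-bn_{l+1})^2\big)\sum_{i=0}^{e_0}\delta_i .
\]
For integer parameters it is positive exactly when this value of $U$ is $0$.

Apply Lemma~\ref{lem:round} to $n_1,\dots,n_{l+1}$ in turn. Start with the exponent $C=2l+4$, and use each resulting $C'$ in the next step. We obtain a family $N_1(a,b,z_1,\dots,z_{l+1})$. Substitute
\[
 z_j=n^2/b^j,\qquad b=2(r-n^2)+1,
\]
and clear denominators with an even power of $b$. This gives a family $N_2(a,r,n)$ that is even in~$n$. Lemma~\ref{lem:sqrt} turns it into $N(a,r)$. Every step increases the order by an even number.

For integers $r$ and $n$ the number $b$ is odd, so the factor used to clear denominators is at least~$1$. Thus (i) follows by applying part (i) of the two lemmas, each time with a nearest integer.

For (ii), let $U(a,x_1,\dots,x_l)=0$, and let $b\to\infty$ with $b\equiv1\pmod{2R}$. The residues modulo $b^{l+1}$ that are $1$ modulo $b$ form a group of odd order, so they are all squares. By the Chinese remainder theorem there is a multiple $n$ of $R$ with
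\[
 n^2\equiv1+x_1b+\dots+x_lb^l\pmod{b^{l+1}},\qquad b^{l+2}\le n<b^{l+2}+Rb^{l+1}.
\]
Put $r=n^2+(b-1)/2$, which is a multiple of $R$, and
\[
 n_j=\Big(n^2-1-\sum_{1\le i<j}x_ib^i\Big)\Big/b^j\in\ZZ\qquad(1\le j\le l+1).
\]
Then $n_j-bn_{j+1}=x_j$, so $N_0$ has masses $1$ on $\{0,\dots,e_0\}$. Moreover $z_j-n_j=O(1/b)$ and $\sqrt r-n=O(1/b)$. Finally,
\[
 r\sim b^{2l+4},\qquad n_j\sim b^{2l+4-j},\qquad n\sim b^{l+2},
\]
and these exponents are distinct. Hence the data are admissible at every step, and all points of the final set are $o(r)$. As $r\ge b$, part (ii) of the two lemmas completes the proof.
\end{proof}

\section{Transducibility of Polynomial Words is Undecidable}\label{sec:undec}

The functionals $D_r\mu_q*\mu_p^{-1}$ of Lemma~\ref{lem:criterion} depend on $r$ in a very special way. We show that their quotients can nevertheless imitate the family of Proposition~\ref{prop:family}.

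A set of vectors \emph{positively spans} a finite-dimensional real space if every vector is a non-negative combination of them. Equivalently, no non-zero linear form is non-negative on the set. In that case a finite subset positively spans, and still does so after a small perturbation. If finitely many rational vectors positively span, then every rational vector is a combination of them with strictly positive rational coefficients.

For distinct numbers $t_1,\dots,t_m$ and $H\in\RR[t]_e$ put
\[
 g_i(t)=\prod_{j\ne i}(t_i-t_j+t),\qquad
 V_i(H;\varepsilon)=\frac{d}{dt}\Big[H(t_i+t)\,g_i(t)\,g_i(t-\varepsilon)\Big]_{t=0}.
\]

\begin{lemma}\label{lem:span}
Let $e,K\ge0$. For all sufficiently large $m$ there are distinct rationals $t_1,\dots,t_m\in(0,\frac12)$ such that $V_1,\dots,V_m$ positively span the space of linear maps $\RR[t]_e\to\RR[\varepsilon]/\varepsilon^{K+1}$.
\end{lemma}

\begin{proof}
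Let $\mathcal G$ be the set of monic polynomials whose roots are simple, rational and non-zero. For $g\in\mathcal G$ put
\[
 \Psi_g(\varepsilon)=\frac d{dt}\big[g(t)g(t-\varepsilon)\big]_{t=0}
 =\sum_i\frac{(-\varepsilon)^i}{i!}\,(gg^{(i)})'(0).
\]
We claim that the $\Psi_g$ positively span $\RR[\varepsilon]/\varepsilon^{K+1}$. Otherwise there are reals $c_0,\dots,c_j$ with $c_j\ne0$ and $\sum_{i\le j}c_i(gg^{(i)})'(0)\ge0$ for all $g\in\mathcal G$. Dividing the roots of $g$ by $\Delta$ multiplies the $i$th term by $\Delta^i$, apart from a common positive factor. Letting $\Delta\to\infty$ gives $c_j(gg^{(j)})'(0)\ge0$ for all $g\in\mathcal G$. Translating the roots gives $c_j(gg^{(j)})'\ge0$ on a dense set, so $c_jgg^{(j)}$ is monotone. But if $g$ has order $j+2$, this is a non-zero polynomial with at least two distinct real roots. The contradiction proves the claim.

Choose a finite set $\mathcal G_0\subset\mathcal G$ for which the $\Psi_g$ positively span, and distinct $s_0,\dots,s_e\in(0,\frac12)$. The maps $H\mapsto H(s_j)\Psi_g$ positively span the space in the statement. So do the maps $H\mapsto H(s_{g,j})\Psi_g$, for pairwise distinct rationals $s_{g,j}$ close to $s_j$.

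As the points $t_i$ we take all $s_{g,j}$, all $s_{g,j}+\zeta/\Delta$ with $g(\zeta)=0$, and as many further fixed rationals in $(0,\frac12)$ as are needed to reach $m$. Here $\Delta$ is a large integer. Let $t_i=s_{g,j}$, where $g$ has order $d$. As $\Delta\to\infty$, the polynomial $\Delta^dg_i(t/\Delta)$ tends to $\kappa_i\,g(t)$ for a constant $\kappa_i\ne0$. Hence
\[
 \Delta^{2d-1}\,V_i(H;\varepsilon/\Delta)\longrightarrow\kappa_i^2\,H(s_{g,j})\,\Psi_g(\varepsilon).
\]
The substitution $\varepsilon\mapsto\varepsilon/\Delta$ is a linear automorphism. So the $V_i$ positively span once $\Delta$ is large.
\end{proof}

\begin{theorem}\label{thm:undec}
For every sufficiently large $k$ there is $p\in\PP_k$ such that
\[
 \{\,q\in\PP_k\mid\seq p\ge\seq q\,\}
\]
is $\Sigma^0_1$-complete under many-one reductions. In particular, it is undecidable whether one polynomial word can be transduced to another.
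\end{theorem}

\begin{proof}
The set is recursively enumerable, since the witnesses in Theorem~\ref{thm:weighted} are checked by comparing polynomials. We construct $p$, and polynomials $q_a$ computable from $a$, such that $\seq p\ge\seq{q_a}$ if and only if $a\in\KK$.

\smallskip\noindent\emph{The polynomials $q_a$.}
Take $N(a,r)$, $r_0$ and $C$ from Proposition~\ref{prop:family}. Let $e$ be the order of $N$, and let $\gamma$ bound the orders in $r$ of its moments. For $H\in\RR[t]_e$,
\[
 \widetilde N_a(H;\varepsilon)=\varepsilon^\gamma\,N(a,1/\varepsilon)\big(H(\varepsilon t)\big)
\]
is a polynomial in $\varepsilon$ of order at most $\gamma+e$. Fix an integer $K>\gamma+e+C$. Take $t_1,\dots,t_m$ from Lemma~\ref{lem:span}, with $m\ge2$, and put $k=e+2m+1$. Since $e$ may have either parity, every sufficiently large $k$ arises.

Fix rationals $w_i^0>0$, and for each $a$ compute rationals $w_i'$, such that
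\[
 \sum_iw_i^0V_i(H;\varepsilon)\equiv-2\varepsilon^K\sum_{j=0}^eH(j),\qquad
 \sum_iw_i'V_i(H;\varepsilon)\equiv\widetilde N_a(H;\varepsilon)\pmod{\varepsilon^{K+1}}
\]
for all $H$. Compute a rational $\tau>0$ with $\tau|w_i'|\le w_i^0/2$ for all $i$, and put $w_i=w_i^0+\tau w_i'$. The $w_i$ lie between positive bounds that do not depend on $a$. Hence the terms of order greater than $K$ in $\sum w_iV_i$ have coefficients bounded independently of $a$. Express these terms in $H(0),\dots,H(e)$. We find a number $r_1\ge r_0$, independent of $a$, such that for $r\ge r_1$ and $h(t)=H(t/r)$,
\begin{equation}\label{eq:imitate}
 \sum_iw_iV_i(H;1/r)=\tau r^{-\gamma}N(a,r)(h)-r^{-K}\sum_{j=0}^e\rho_j\,h(jr),
\end{equation}
where the $\rho_j\in[1,3]$ do not depend on $H$. We enlarge $r_1$ so that $r_1|t_i-t_j|\ge2$ for $i\ne j$.

Let $J_0$ be a common denominator of the $t_i$, and let $J\ge r_1$ be a prime not dividing $J_0$. Put $R=JJ_0$ and $\xi_i=t_i+1/J$, and define
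\[
 q_a(n)=\sum_{i=1}^mw_i(n+\xi_i)^k .
\]

\smallskip\noindent\emph{The polynomial $p$.}
Let $Z$ be the functional of order $k-1$ with $Z(1)=Z(t)=0$ and $Z(t(t-1)f)=f'(0)$ for $f\in\RR[t]_{k-3}$. For a small rational $\beta\in(0,1)$, put
\[
 Y=(1-\beta)\delta_0+\beta\delta_1+\beta Z,
\]
and choose $p\in\PP_k$ with $\mu_p=Y^{-1}$. Then $D_r(\mu_{q_a}*\delta_n)*\mu_p^{-1}$ is a positive multiple of
\[
 M_{r,n}(f)=\sum_iw_i\,Y(f(z_i+t)),\qquad\text{where }z_i=r(\xi_i+n).
\]

Let $\eta=1/(6R)$. We choose $\beta$, independently of $a$, $r\ge1$ and $n$, so that
\begin{equation}\label{eq:near}
 M_{r,n}\text{ positive}\quad\Longrightarrow\quad\operatorname{dist}(z_i,\ZZ)<\eta\ \text{ for all }i .
\end{equation}
To see that this is possible, let $f=\prod_s(t-s)(t-s-1)$, where $s$ runs over the distinct values of $\lfloor z_i\rfloor$. Then $f\ge0$ on $\ZZ$, and $f(z_i)\le0$ for all $i$. The coefficients of each $f(z_i+t)$ are $O(r^{2m-2})$. If $\operatorname{dist}(z_i,\ZZ)\ge\eta$, then $f(z_i)\le-c\,r^{2m-2}$ for a constant $c>0$. For large $r$ this holds because the $z_j$ are at mutual distances proportional to $r$. For bounded $r$ it holds because $|f(z_i)|\ge\eta^{2m}$. In this situation $M_{r,n}(f)\le(-c'+c''\beta)r^{2m-2}$, with positive constants independent of $a,r,n,\beta$. So~\eqref{eq:near} holds for $\beta<c'/c''$.

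\smallskip\noindent\emph{The quotient.}
Suppose that $r$ is a positive multiple of $J$ and that all $rt_i$ are integers. Then $r\ge r_1$, and $M_{r,0}$ is the translate by the integer $r/J$ of
\[
 M(f)=\sum_iw_i\,Y(f(rt_i+t)).
\]
The set $A=\bigcup_i\{rt_i,rt_i+1\}$ is paired. With $\varepsilon=1/r$ and $h(t)=H(\varepsilon t)$ we have
\[
 (hP_A)(rt_i+t)=t(t-1)\,r^{2m-2}\,H(t_i+\varepsilon t)\,g_i(\varepsilon t)\,g_i(\varepsilon t-\varepsilon).
\]
By the definition of $Y$ it follows that
\begin{equation}\label{eq:final}
 (M/A)(h)=\beta r^{2m-3}\sum_iw_iV_i(H;1/r).
\end{equation}

\smallskip\noindent\emph{From a transduction to a solution.}
Let $\seq p\ge\seq{q_a}$. By Lemma~\ref{lem:criterion}(i) there is a rational $r\ge1$ for which all $M_{r,n}$ are positive. By~\eqref{eq:near}, every integer multiple of $r$ has distance less than $2\eta\le1/3$ from $\ZZ$. This forces $r\in\ZZ$. Now $r\xi_i\in\frac1R\ZZ$, so~\eqref{eq:near} gives $r\xi_i\in\ZZ$. Multiplying by $J_0$ shows that $J$ divides $r$, and hence all $rt_i$ are integers. Thus~\eqref{eq:final} applies, and $M/A$ is positive. By~\eqref{eq:imitate}, $N(a,r)$ is positive. So $a\in\KK$.

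\smallskip\noindent\emph{From a solution to a transduction.}
Let $a\in\KK$. Let $r\to\infty$ through the multiples of $R$ given by Proposition~\ref{prop:family}(ii), with their sets $S$. We have $\Lambda_{S,s}(jr)=O(r^e)$ and $K>\gamma+e+C$. So by~\eqref{eq:imitate} and~\eqref{eq:final}, the quotient $M/A$ eventually has positive masses on $S$. Also $S$ is eventually disjoint from $A$, as its elements are $o(r)$ and all $t_i>0$.

Let $\alpha$ be $rt_i$ or $rt_i+1$. Coefficientwise, $\Lambda_{A,\alpha}(rt_i+t)$ tends to $1-t$ or to $t$, respectively, and $\Lambda_{A,\alpha}(rt_j+t)\to0$ for $j\ne i$. Hence $M(\Lambda_{A,\alpha})$ tends to $(1-\beta)w_i$ or to $\beta w_i$. On the other hand, $M(P_A)=O(r^{2m-3})$ by~\eqref{eq:final}, while $|P_A'(\alpha)|$ grows like $r^{2m-2}$. By Lemma~\ref{lem:lift}, for large $r$ all masses of $M$ on $S\cup A$ are positive. This set has diameter at most $r/2+o(r)$. So $D_r\mu_{q_a}*\mu_p^{-1}$ is represented by a probability measure on $\ZZ$ of width less than $r$. Lemma~\ref{lem:criterion}(ii) gives $\seq p\ge\seq{q_a}$.
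\end{proof}

The polynomials $q_a$ are thin. By Theorem~\ref{thm:below} they all lie below $\seq{n^k}$, and any two of them can be compared effectively. Comparing them with the one additional word $\seq p$ is as hard as the halting problem.

\section{Future Work}

We have classified the polynomial words up to equivalence, identified those that give atoms, and shown that their ordering is undecidable. Our construction gives no useful bound on the order at which undecidability begins. Moreover, the classification concerns polynomial words, whereas their transducts also include words that interleave several polynomials. This leaves two questions.
\begin{enumerate}[label=Q\arabic*.]
\item What is the least $k$ for which transducibility is undecidable on $\PP_k$? For $k\le2$ there is only one degree. Is the cubic case decidable?
\item Is equivalence decidable for arbitrary transducts of polynomial words?
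\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{AK} B. Adamczewski and J. Konieczny. Bracket words: a generalisation of Sturmian words arising from generalised polynomials. arXiv:2203.10814, 2022.
\bibitem{EGHZ} J. Endrullis, C. Grabmayer, D. Hendriks and H. Zantema. The degree of squares is an atom. In \emph{WORDS 2015}, LNCS 9304, pages 109--121. Springer, 2015.
\bibitem{EHK} J. Endrullis, D. Hendriks and J.\,W. Klop. Degrees of streams. \emph{Integers} 11B:A6, 2011.
\bibitem{EKKS} J. Endrullis, J. Karhum\"aki, J.\,W. Klop and A. Saarela. Degrees of infinite words, polynomials and atoms. \emph{Int. J. Found. Comput. Sci.} 29(5):825--843, 2018. Extended version: arXiv:1803.03158.
\bibitem{EKB} J. Endrullis, J.\,W. Klop and R. Bakhshi. Transducer degrees: atoms, infima and suprema. \emph{Acta Informatica} 57:727--758, 2020.
\bibitem{IKLS} M. Infusino, T. Kuna, J.\,L. Lebowitz and E.\,R. Speer. The truncated moment problem on $\NN_0$. arXiv:1504.02989, 2015.
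\bibitem{IO} M. Infusino and L. Onnis. The truncated $\ZZ$-moment problem. arXiv:2611.34748, 2026.
\bibitem{KS} S. Karlin and W.\,J. Studden. \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, 1966.
\bibitem{Kau} N. Kaufmann. Classifying all transducer degrees below $N^3$. arXiv:2111.06505, 2021.
\bibitem{Mat} Yu. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.
\bibitem{Tar} A. Tarski. \emph{A Decision Method for Elementary Algebra and Geometry}. University of California Press, 1951.
\bibitem{Zd} $\Sigma^0_1$-completeness of the truncated $\ZZ^d$-moment problem. Preprint, arXiv:2612.27057, 2026.
\end{thebibliography}

\end{document}
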